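\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lq}{L_{\mathbb{P}(q)}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\title{On the value-distribution of logarithms of symmetric power $L$-functions near the central point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study linear combinations of logarithms of symmetric power $L$-functions at $s=\sigma$, over the primitive forms of prime power level $N$. Under GRH we prove that a density function describes these values uniformly as $(\sigma-1/2)\log N\to\infty$, however slowly. The result covers short intervals, large deviations and complex moments, and for the moments this range of $\sigma$ is best possible. For fixed $\sigma$ we obtain the limit theorem for test functions of exponential growth. For bounded test functions we replace GRH by a much weaker condition on the zeros, which is both necessary and sufficient.
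\end{abstract}

\section{Introduction and the statement of main results.}

Fix an even integer $k\ge2$, and let $N=q^m$ be a power of a prime $q$. Write $\mathbb P(q)$ for the set of primes other than $q$. If $f$ is a primitive form of weight $k$ for $\Gamma_0(N)$, with Fourier coefficients $\lambda_f(n)n^{(k-1)/2}$, then $\lambda_f(p)=2\cos\theta_f(p)$ with $\theta_f(p)\in[0,\pi]$ for $p\in\mathbb P(q)$. For $r\ge1$ and $\Re s>1$ put
\[
\Lq(\Sym_f^r,s)=\prod_{p\in\mathbb P(q)}\prod_{h=0}^r\bigl(1-e^{i(r-2h)\theta_f(p)}p^{-s}\bigr)^{-1}.
\]
Inserting the Euler factor at $q$ gives the symmetric power $L$-function $L(\Sym^r_f,s)$. By the work of Newton and Thorne \cite{NT}, and by Hecke theory for CM forms, it has a meromorphic continuation and a functional equation. It is entire unless $f$ has CM and $4\mid r$.

Fix real numbers $c_1,\dots,c_d$, not all zero, and put $c=(c_r)$ and $\mathcal R=\{r: c_r\ne0\}$. Let $\mathcal F_N$ be the set of primitive forms of weight $k$ and level $N$ for which $L(\Sym_f^r,s)$ is entire for all $r\in\mathcal R$. We use the harmonic average
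\[
\E_N A_f=\sum_{f\in\mathcal F_N}\frac{A_f}{\langle f,f\rangle}\Big/\sum_{f\in\mathcal F_N}\frac1{\langle f,f\rangle},
\]
and denote the corresponding probability by $\Pb_N$. In Theorems \ref{main} and \ref{sharp} we make the following assumption.

\begin{ass}[GRH]
For $f\in\mathcal F_N$ and $r\in\mathcal R$, the function $L(\Sym_f^r,s)$ does not vanish in $\Re s>1/2$.
\end{ass}

The $L$-values at real $\sigma>1/2$ are then positive. Our object of study is
\[
D_f(\sigma)=\sum_{r\in\mathcal R}c_r\log\Lq(\Sym_f^r,\sigma).
\]
Let $\theta_p$ be independent random variables on $[0,\pi]$ with the Sato--Tate distribution $(2/\pi)\sin^2\theta\,d\theta$. We write $\E$ and $\Pb$ for their expectation and probability. For $\Re s>1/2$ the series
\[
X_s^{(r)}=-\sum_{p\in\mathbb P(q)}\sum_{h=0}^r\log\bigl|1-e^{i(r-2h)\theta_p}p^{-s}\bigr|
\]
converges almost surely. The variable $X_\sigma=\sum_rc_rX_\sigma^{(r)}$ has a smooth density with respect to $du/\sqrt{2\pi}$, which we denote by $\M_\sigma=\M_{\sigma,q}$ (see Section 3). When no prime is omitted we write $\M_{\sigma,\infty}$.

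Matsumoto and Umegaki \cite[Theorem 1]{MU} considered the case
\begin{equation}\label{diff}
D_f(\sigma)=\log\Lq(\Sym_f^\mu,\sigma)-\log\Lq(\Sym_f^{\mu-2},\sigma),\qquad\mu\ge3,
\end{equation}
with $k<12$ or $k=14$. Assuming GRH and a growth estimate, they showed that the average of $\Psi(D_f(\sigma))$ tends to the integral of $\Psi$ against the density function, for \emph{fixed} $\sigma>1/2$ and \emph{bounded} continuous $\Psi$. We remove both restrictions. For $1/2<\sigma\le1$ put
\[
\alpha=\sigma-\tfrac12,\qquad W=\alpha\log N,\qquad v=\log\frac1\alpha,\qquad
a=\frac12\sum_r(-1)^rc_r,\qquad b=\sum_rc_r^2 .
\]
Then $X_\sigma$ has mean $av+O(1)$ and variance $bv+O(1)$. In the case \eqref{diff} we have $a=0$ and $b=2$. Our main theorem is the following.

\begin{thm}\label{main}
Suppose GRH, and let $0<\varepsilon<1/2$. There is a $\delta=\delta(k,c,\varepsilon)>0$ with the following property. Call a real number $\kappa$ \emph{admissible} if
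\[
|\kappa|\,v\le\delta\log\log N,\qquad\text{or if}\qquad \kappa\ge0\ \text{ and all }c_r\ge0 .
\]
Let $A\ge1$. Then, uniformly for prime powers $N$ and $1/2<\sigma\le1$ with $W\ge W_0(k,c,\varepsilon,A)$, the following formulas hold.
\begin{itemize}
\item[\rm(i)] For every interval $I\subset\mathbb R$,
\[
\Pb_N\bigl(D_f(\sigma)\in I\bigr)=\int_I\M_\sigma(u)\frac{du}{\sqrt{2\pi}}+O(W^{-\sigma+\varepsilon}).
\]
\item[\rm(ii)] Let $|\kappa|\le A$, and suppose that $W\ge v^2$ or that $\kappa$ is admissible. Put $u_0=(a+b\kappa)v$. For every interval $I\subset[u_0,u_0+1]$,
\[
\Pb_N\bigl(D_f(\sigma)\in I\bigr)=\int_I\M_\sigma(u)\frac{du}{\sqrt{2\pi}}
+O\Bigl(W^{-\sigma+\varepsilon}\,\frac{e^{-b\kappa^2v/2}}{\sqrt v}\Bigr).
\]
\item[\rm(iii)] If $z\in\mathbb C$, $|z|\le A$, and $\kappa=\Re z$ is admissible, then
\[
\E_N\,e^{zD_f(\sigma)}=\int_{\mathbb R}\M_\sigma(u)e^{zu}\frac{du}{\sqrt{2\pi}}
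+O\Bigl(W^{-\sigma+\varepsilon}\int_{\mathbb R}\M_\sigma(u)e^{\kappa u}\,du\Bigr).
\]
\end{itemize}
The implied constants depend only on $k,c,\varepsilon$ and $A$.
\end{thm}

\begin{rem}
Since $v\le\log\log N$, every $\kappa$ with $|\kappa|\le\delta$ is admissible. Every $\kappa$ with $|\kappa|\le A$ is admissible if $\alpha\ge(\log N)^{-\delta/A}$. For $\sigma$ near $1/2$ we have $\M_\sigma(u)\asymp v^{-1/2}e^{-b\kappa^2v/2}$ on $[u_0,u_0+1]$, by Proposition \ref{dens}. So (ii) is then an asymptotic formula for every such interval with $|I|W^{\sigma-\varepsilon}\to\infty$, even when the probability is as small as a negative power of $\log N$.
\end{rem}

The condition $W\to\infty$ cannot be replaced by any fixed lower bound for $W$.

\begin{thm}\label{sharp}
Suppose GRH and that all $c_r\ge0$. Let $N\to\infty$ through any infinite set of prime powers. There is at most one $w>0$ such that, with $\sigma=1/2+w/\log N$,
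\[
\E_N\,e^{\kappa D_f(\sigma)}\sim\int_{\mathbb R}\M_\sigma(u)e^{\kappa u}\frac{du}{\sqrt{2\pi}}\qquad\text{for every }\kappa>0 .
\]
\end{thm}

For fixed $\sigma$ we obtain the following.

\begin{cor}\label{cor}
Fix $\sigma>1/2$, and suppose GRH if $\sigma\le1$. Let $\Psi:\mathbb R\to\mathbb C$ be locally Riemann integrable, with $\Psi(u)\ll e^{B|u|}$ for some $B>0$. Then
\[
\E_N\Psi(D_f(\sigma))\longrightarrow\int_{\mathbb R}\M(u)\Psi(u)\frac{du}{\sqrt{2\pi}},
\]
where $\M=\M_{\sigma,q}$ if $q$ is fixed and $m\to\infty$, and $\M=\M_{\sigma,\infty}$ if $q\to\infty$ and $m$ is arbitrary.
\end{cor}

\begin{rem}
The two densities have different variances. They are identified in \cite{MU}, but are distinguished in \cite{LMMU}.
\end{rem}

Our last theorem is unconditional. It determines exactly what the limit theorem for bounded test functions requires of the zeros.

\begin{thm}\label{equiv}
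Let $\Omega$ be a connected open subset of $\Re s>1/2$ which meets $\Re s>1$. Let $N\to\infty$ through any infinite set of prime powers. The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] For $r\in\mathcal R$ and compact $E\subset\Omega$, the average number of zeros of $L(\Sym_f^r,s)$ in $E$ is $o(\log N)$.
\item[\rm(b)] For $r\in\mathcal R$ and $s\in\Omega$, we have $\limsup(\log N)^{-1}\E_N\log|L(\Sym^r_f,s)|\le0$.
\item[\rm(c)] For $r\in\mathcal R$ and compact $E\subset\Omega$, the probability that $L(\Sym_f^r,s)$ has a zero in $E$ tends to $0$.
\item[\rm(d)] For $s\in\Omega$ and bounded continuous $\Psi:\mathbb R^{\mathcal R}\to\mathbb C$,
\[
\E_N\Psi\bigl((\log|\Lq(\Sym_f^r,s)|)_{r\in\mathcal R}\bigr)-\E\,\Psi\bigl((X_s^{(r)})_{r\in\mathcal R}\bigr)\to0 .
\]
Here a form with a vanishing $L$-value contributes $0$.
\end{itemize}
\end{thm}

The trivial bound in (a) is $O(\log N)$. Thus, for the limit theorem of \cite{MU} at a point $\sigma\le1$, with $\log|L|$ in place of $\log L$, GRH may be replaced by any improvement on the trivial bound, on average, in an arbitrarily thin neighbourhood of the segment $[\sigma,1]$.

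The subject begins with the theorem of Bohr and Jessen \cite{BJ} on $\log\zeta(\sigma+it)$. Ihara and Matsumoto \cite{IM} proved its analogue for Dirichlet $L$-functions with test functions of exponential growth, under GRH. Mine \cite{Mi} treated $L(f,s)$ in the level aspect unconditionally. The closest earlier work is that of Lebacque, Matsumoto, Mine and Umegaki \cite{LMMU}. Under GRH, for fixed $\sigma$ and the same weights as in \cite{MU}, they proved the limit theorem for $\log\Lq(\Sym_f^r,\sigma)$ with $r\le2$ and bounded $\Psi$. For general $r$ they treated linear $\Psi$, under a further assumption. They state the case of general $r$ and test functions of exponential growth, under GRH, as their ultimate objective. Corollary \ref{cor} settles it.

Uniformity in $\sigma$ has been studied for $\zeta(s)$ on $T\le t\le2T$. Lamzouri, Lester and Radziwi\l\l\ \cite{LLR} obtained the discrepancy bound $(\log T)^{-\sigma}$ for fixed $\sigma$. Lee \cite{Lee} obtained the bound $(\alpha\log T)^{-1/2}\log\log T$ for small $\alpha\ge(\log\log T)^2/\log T$. Under RH, Bui and Florea \cite{BuF} evaluated negative moments of small order for $\alpha\gg\log\log T/\log T$; see also \cite{BFH}.

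The proof of Theorem \ref{main} rests on Selberg's explicit formula and on the method of Soundararajan \cite{So} and Harper \cite{Ha}, with truncated exponentials as in \cite{RS}. The treatment of zeros near $\sigma$ follows \cite{BuF}. Band-limited approximations to indicator functions are used in a similar setting in \cite{ABR,AB}. The point of our argument is that every error term, including the contribution of exceptional forms, is localized to the interval $I$. This is what allows $W$ to grow arbitrarily slowly. Theorem \ref{equiv} is in the spirit of Backlund's criterion for the Lindel\"of hypothesis \cite[\S13.5]{Ti}.

Section 2 collects the tools and proves Corollary \ref{cor}. Section 3 deals with $\M_\sigma$. The key lemma is stated in Section 4 and, after an approximation of $\log\Lq$ in Section 5, is proved in Section 6. Theorems \ref{main} and \ref{sharp} are deduced in Section 7, and Theorem \ref{equiv} is proved in Section 8.

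\begin{rem}
We have not been able to verify (a) in the whole half-plane $\Re s>1/2$ for general $r$, so we do not obtain the theorem of \cite{MU} unconditionally. Nor can we drop admissibility from Theorem \ref{main}. Remark \ref{rank} explains the obstacle.
\end{rem}

\section{Preparations.}

Implied constants may depend on $k$ and $c$ throughout. Let $\tau$ be the divisor function.

\begin{lem}\label{pet}
For $(n,q)=1$ and large $N$ we have $\E_N\lambda_f(n)=\delta_{1,n}+O(n^{1/2}N^{-1/3})$.
\end{lem}

\begin{proof}
Put $\omega_f=\Gamma(k-1)(4\pi)^{1-k}\langle f,f\rangle^{-1}$. Let $\Delta_M(n)$ be the sum of $\omega_f\lambda_f(n)\overline{\lambda_f(1)}$ over an orthogonal basis of all cusp forms of weight $k$ and level $M$. Petersson's formula, Weil's bound and $J_{k-1}(x)\ll x$ give $\Delta_M(n)=\delta_{1,n}+O(n^{1/2}M^{-1})$.

For $m\ge2$, Rouymi's formula (\cite[Remark 4]{Ro}; see also \cite[\S2]{BaF}) states that the sum over primitive forms is
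\[
\sum_f\omega_f\lambda_f(n)=\Delta_N(n)-C_q(m)\Delta_{N/q}(n),
\]
where $C_q(2)=q/(q^2-1)$ and $C_q(m)=1/q$ for $m\ge3$. For $m=1$ the old forms contribute $O(\tau(n)/q)$ to $\Delta_q(n)$ \cite[\S2]{ILS}, and we put $C_q(1)=0$. In all cases the sum is $(1-C_q(m))\delta_{1,n}+O(n^{1/2}N^{-1})$, and $1-C_q(m)\ge1/3$.

It remains to remove some CM forms. Such a form comes from a Hecke character of conductor $\mathfrak f$ of an imaginary quadratic field $F$ with $|d_F|\,\mathrm N\mathfrak f=N$. There are at most two such fields, and $q$ ramifies in them. The infinity type and the restriction to $\mathbb Z$ are prescribed, so there are $O(h_F\,\mathrm N\mathfrak f^{1/2})=O(N^{1/2+o(1)})$ characters. Since $\omega_f\le N^{-1+o(1)}$ by \cite{HL}, these forms contribute $O(\tau(n)N^{-1/2+o(1)})$.
\end{proof}

Put $U_r(\theta)=\sum_{h=0}^re^{i(r-2h)\theta}$ and $\lambda(n)=\prod_{p^l\|n}U_l(\theta_p)$, so that $\E\lambda(n)=\delta_{1,n}$. By a \emph{polynomial} we mean a finite sum $P=\sum_{(n,q)=1}a_n\lambda(n)$. Under $\E_N$ and $\Pb_N$, functions of $(\theta_p)$ are always evaluated at $\theta_p=\theta_f(p)$. Define
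\[
\|P\|=\sum_n|a_n|\tau(n)n^{1/2}.
\]
The Hecke relation $\lambda(n)\lambda(n')=\sum_{e\mid(n,n')}\lambda(nn'/e^2)$ and the identity $\sum_{e\mid(n,n')}\tau(nn'/e^2)=\tau(n)\tau(n')$ show that $\|PP'\|\le\|P\|\,\|P'\|$. Lemma \ref{pet} gives
\begin{equation}\label{transfer}
\E_NP=\E P+O(\|P\|N^{-1/3}).
\end{equation}
From $2\cos j\theta=U_j(\theta)-U_{j-2}(\theta)$, with $U_{-1}=0$, we get $\|U_r(l\theta_p)\|\ll lp^{dl/2}$ for $r\le d$.

We recall the analytic properties of $L(s)=L(\Sym^r_f,s)$ for $f\in\mathcal F_N$ and $r\in\mathcal R$; see \cite{NT}, \cite[\S3]{CM} and \cite[Chapter 5]{IK}. Its coefficients are real. Its Euler factor at $q$ is a product of at most $r+1$ terms $(1-\omega q^{-s})^{-1}$ with $|\omega|\le1$. The function
\[
\Lambda(s)=\mathfrak q^{s/2}\prod_{h=0}^r\pi^{-s/2}\Gamma\Bigl(\frac{s+\kappa_h}2\Bigr)\,L(s)
\]
is entire of order one and satisfies $\Lambda(s)=\pm\Lambda(1-s)$, where the $\kappa_h\ge0$ depend only on $k$ and $r$. The conductor satisfies $1\le\mathfrak q\le N^{r+1}$, because taking a symmetric power does not increase the highest ramification break. Consequently, on a fixed compact set, $\log|L(s)|\le O(\log N)$ and $L(s)$ has $O(\log N)$ zeros.

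Under GRH write the zeros of $\Lambda$ as $1/2+i\gamma$. Hadamard's formula gives
\begin{equation}\label{had}
H(t):=\sum_\gamma\frac t{t^2+\gamma^2}=\frac{L'}L\Bigl(\frac12+t\Bigr)+O(\log N)\qquad(0<t\le3).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}]
Statement (a) of Theorem \ref{equiv} is trivial for $\Omega=\{\Re s>1\}$, and under GRH for $\Omega=\{\Re s>1/2\}$. So (d) shows that the law of $D_f(\sigma)$ converges weakly to $\M(u)\,du/\sqrt{2\pi}$. The averages $\E_Ne^{\pm(B+1)D_f(\sigma)}$ are bounded. For $\sigma>1$ this is trivial, and for $\sigma\le1$ it follows from Theorem \ref{main}(iii) and Proposition \ref{dens} below. Hence $\Psi(D_f(\sigma))$ is uniformly integrable. As $\Psi$ is continuous almost everywhere, the corollary follows.
\end{proof}

\section{The density function $\M_\sigma$.}

From now on implied constants may also depend on $A$ and $\varepsilon$, and $C$ denotes a constant of this kind which may change from line to line. Put $U=\sum_rc_rU_r$. Then
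\[
X_\sigma=\sum_{p\in\mathbb P(q)}g_p,\qquad g_p=\sum_{l\ge1}\frac{U(l\theta_p)}{lp^{l\sigma}} .
\]
We shall also need truncated sums. Let $\xi_p$ be the part $l\le l_p$ of $g_p$, where $3\le l_p\le\infty$ is arbitrary. For a set $\mathcal P$ of primes put $X_{\mathcal P}=\sum_{p\in\mathcal P}\xi_p$ and $v(\mathcal P)=\sum_{p\in\mathcal P}p^{-2\sigma}$.

\begin{lem}\label{mgf}
Uniformly in $\sigma>1/2$, $\mathcal P$ and $(l_p)$, we have
\[
\E e^{zX_{\mathcal P}}=G(z)\exp\bigl((az+bz^2/2)v(\mathcal P)\bigr),
\]
where $G$ is entire, $G(z)\ll1$ for $|z|\le A+2$, and $G(\kappa)\gg1$ for $-A\le\kappa\le A$. Moreover there are constants $C_1,C_2>0$ such that, for such $\kappa$ and real $x$,
\begin{equation}\label{decay}
|\E e^{(\kappa+ix)X_{\mathcal P}}|\le\E e^{\kappa X_{\mathcal P}}\cdot
\exp\Bigl(-C_1x^2\sum_{p\in\mathcal P,\ p^\sigma>C_2(1+|x|)}p^{-2\sigma}\Bigr).
\end{equation}
\end{lem}

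\begin{proof}
We have $\E U(\theta_p)=0$, $\E U(\theta_p)^2=b$ and $\E U(2\theta_p)=2a$. Also $\xi_p\ll p^{-\sigma}$. Hence, for bounded $z$,
\begin{equation}\label{local}
\E e^{z\xi_p}=1+(az+bz^2/2)p^{-2\sigma}+O(p^{-3\sigma}).
\end{equation}
For bounded real $z$ the left side is bounded away from $0$. Taking the product over $p$ gives the first assertion.

Now weight the law of $\theta_p$ by $e^{\kappa\xi_p}/\E e^{\kappa\xi_p}$, and let $\xi,\xi'$ be independent copies of $\xi_p$ under the weighted law. Let $p^\sigma>C_2(1+|x|)$ with $C_2$ large. Then $\xi$ has variance at least $bp^{-2\sigma}/2$, and $|x(\xi-\xi')|\le1$. Therefore
\[
|\E e^{ix\xi}|^2=\E\cos(x(\xi-\xi'))\le1-bx^2p^{-2\sigma}/4 .
\]
For the other primes we use the trivial bound. This proves \eqref{decay}.
\end{proof}

Put
\[
Z(\kappa)=\exp\bigl((a\kappa+b\kappa^2/2)v\bigr).
\]

\begin{prop}\label{dens}
For every $\sigma>1/2$ the variable $X_\sigma$ has a smooth density, given for any real $\kappa$ by
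\begin{equation}\label{inv}
\M_\sigma(u)=e^{-\kappa u}\int_{\mathbb R}\E e^{(\kappa+ix)X_\sigma}\,e^{-ixu}\frac{dx}{\sqrt{2\pi}} .
\end{equation}
Uniformly in $q$, $1/2<\sigma\le1$ and $|\kappa|\le A$, we have
\[
\E e^{\kappa X_\sigma}\asymp Z(\kappa),\qquad \M_\sigma(u)\ll v^{-1/2}Z(\kappa)e^{-\kappa u}\quad(u\in\mathbb R).
\]
If $v$ is large in terms of $A$, then $\M_\sigma((a+b\kappa)v)\asymp v^{-1/2}e^{-b\kappa^2v/2}$.
\end{prop}

\begin{proof}
Use \eqref{decay} with the primes in $(P,2P]$, where $P^\sigma=C_2(1+|x|)$. For large $|x|$ the exponential factor is at most $\exp(-|x|^{1/(2\sigma)})$, uniformly for $\sigma\le1$. This proves \eqref{inv} and the smoothness.

Let $\sigma\le1$. Since $v(\mathbb P(q))=v+O(1)$, Lemma \ref{mgf} gives $\E e^{zX_\sigma}=G_1(z)Z(z)$, where $G_1$ satisfies the same bounds as $G$. If $v$ is large and $|x|\le v$, the sum in \eqref{decay} is at least $v/2$. Hence the integral in \eqref{inv} is $O(Z(\kappa)v^{-1/2})$, and the part $|x|>1$ is $o(Z(\kappa)v^{-1/2})$ as $v\to\infty$. For $u=(a+b\kappa)v$, the part $|x|\le1$ equals
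\[
Z(\kappa)\int_{-1}^1G_1(\kappa+ix)e^{-bvx^2/2}\frac{dx}{\sqrt{2\pi}}=Z(\kappa)\Bigl(\frac{G_1(\kappa)}{\sqrt{bv}}+O\Bigl(\frac1v\Bigr)\Bigr).
\]
Finally $Z(\kappa)e^{-\kappa u}=e^{-b\kappa^2v/2}$ for this $u$.
\end{proof}

\section{The key lemma.}

\begin{lem}\label{key}
Suppose GRH, and let $0<\varepsilon<1/2$. There is a $\delta=\delta(k,c,\varepsilon)\in(0,1/2]$ with the following property. Let $A\ge1$, $|\kappa|\le A$, $1/2<\sigma\le1$ and $W\ge W_0(k,c,\varepsilon,A)$. Let $u\in\mathbb R$, and let $I\subset[u,u+1]$ be an interval. Then
\[
\Pb_N(D_f(\sigma)\in I)-\Pb(X_\sigma\in I)\ll W^{-\sigma+\varepsilon}v^{-1/2}Z(\kappa)e^{-\kappa u},
\]
provided that one of the following holds:
\begin{itemize}
\item[\rm(K1)] $|\kappa|v\le2\delta\log\log N$;
\item[\rm(K2)] $\kappa\ge0$ and all $c_r\ge0$;
\item[\rm(K3)] $W\ge v^2$ and $u=(a+b\kappa)v$.
\end{itemize}
\end{lem}

In this section we prepare the part of the proof which concerns only the random model. We take $W_0$ as large as necessary. Since $W\le\frac12\log N$, this makes $N$ large as well. Put
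\[
\mathcal Z=v^{-1/2}Z(\kappa),\qquad\eta=\varepsilon/3,\qquad y_j=(\log N)^{2^{j-1}},\qquad K_j=\frac{\log N}{\log y_j}\quad(j\ge1).
\]
Note that $\mathcal Z\ge(\log N)^{-C}$. Let $J$ be the largest index with $K_J\ge W^{1-\eta}$, and put $T=W^\alpha K_J^{1/2-2\eta}$. For $1\le j\le J$ we have
\begin{equation}\label{par}
W^{\sigma-\varepsilon}\le T\le W^\sigma\le K_j^2,\qquad 2^{J-j}\le K_j,\qquad K_j\log K_j\le\log N .
\end{equation}
Also $K_J<2W^{1-\eta}$, so $y_J^{-\alpha}\le\exp(-W^\eta/2)$.

We divide the primes into blocks. Let $\mathcal P_1$ be the set of $p\in\mathbb P(q)$ with $p\le y_1$, and for $j\ge2$ let $\mathcal P_j$ be the set of those with $y_{j-1}<p\le y_j$. Put
\[
Y_j=\sum_{p\in\mathcal P_j}\ \sum_{l:\ p^l\le y_j^3}\frac{U(l\theta_p)}{lp^{l\sigma}},\qquad
S_j=Y_1+\dots+Y_j,\qquad X^*=S_J+\sum_{p>y_J,\ p\ne q}g_p,
\]
and $S_0=0$. The omitted terms have $l\ge4$ and $p^l>y_1^3$. So their absolute values add up to
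\begin{equation}\label{omit}
O(y_1^{3/4-3\sigma})=O(W^{-\sigma})=O(1/T).
\end{equation}
In particular $X^*=X_\sigma+O(1/T)$.

Let $j\ge2$. The primes in $\mathcal P_j$ exceed $W$, and the sum of their reciprocals is $O(1)$. Hence $W^\alpha Y_j$ is, up to $O(1)$, a sum of independent variables of mean zero and size $O(p^{-1/2})$. Hoeffding's inequality shows that $Q=W^\alpha Y_j$ satisfies
\begin{equation}\label{subg}
(\E|Q|^n)^{1/n}\ll\sqrt n\qquad(n\ge1).
\end{equation}
For the first block we have the pointwise bound
\begin{equation}\label{first}
W^\alpha|Y_1|\ll(\log N)^{1/2}\log\log N=o(K_1^{1/2+\eta}).
\end{equation}

Put $n_j=\lceil30K_j^{1-\eta}\rceil$ and $e_n(w)=\sum_{0\le h<n}w^h/h!$. If $|w|\le n/10$, then $|e^{-w}e_n(w)-1|\le e^{2|w|}|w|^n/n!\le e^{-n}$. Therefore
\begin{equation}\label{taylor}
|e^{-zY_j}e_{n_j}(zY_j)-1|\le e^{-n_j}\qquad\text{if }|z|\le3T\text{ and }W^\alpha|Y_j|\le K_j^{1/2+\eta}.
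\end{equation}

Fix a smooth function $\chi\ge0$ supported in $(-1,1)$ such that $F(w)=|\int\chi(x)e^{ixw}dx|^2$ has integral $1$. Then $F$ is an even Schwartz function, and $F(w)\gg1$ for $|w|\le1$. Put $F_T(w)=TF(Tw)$. For $u\in\mathbb R$ and $1\le j\le J$ define the polynomial
\[
A_j(u)=T^{-1/2}\int_{\mathbb R}\chi(x/T)e^{-ixu}\prod_{h\le j}e_{n_h}\bigl((\kappa/2+ix)Y_h\bigr)\,dx .
\]
Its squared modulus is a substitute for $e^{\kappa S_j}F_T(S_j-u)$. We have $\|W^\alpha Y_h\|\ll y_h^{5d}$ and $2T\le y_1$, so each factor in the product has norm at most $y_h^{8dn_h}$. Since $\sum_{h\le J}n_h/K_h\ll K_J^{-\eta}$, we obtain
\begin{equation}\label{normA}
\|A_j(u)\|\ll T^{1/2}N^{1/100}.
\end{equation}

\begin{lem}\label{model}
Uniformly in $u\in\mathbb R$,
\begin{equation}\label{mod1}
\E|A_J(u)|^2=\E\bigl[e^{\kappa X^*}F_T(X^*-u)\bigr]+O(\mathcal Z/T).
\end{equation}
If $2\le j\le J$ and $\beta\ge0$ is a bounded function of $(\theta_p)_{p\in\mathcal P_j}$, then
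\begin{equation}\label{mod2}
\E\bigl[|A_h(u)|^2\beta\bigr]\ll K_j^C\mathcal Z\,(\E\beta^2)^{1/2}\qquad\text{for }h=j-1\text{ and }h=J .
\end{equation}
\end{lem}

\begin{proof}
We first show that, for $1\le j\le J$ and $h\in\{j-1,j\}$,
\begin{equation}\label{L1}
\int_{-2T}^{2T}|\E e^{(\kappa+ix)S_h}|\,dx\ll K_j^C\mathcal Z .
\end{equation}
We have $\sum_{p>y_j}p^{-2\sigma}\ll1+\log^+(K_j/W)$ and $v\ll\log K_1$. So the sum of $p^{-2\sigma}$ over the primes occurring in $S_h$ is $v+O(\log K_j)$, and $\E e^{\kappa S_h}\ll K_j^CZ(\kappa)$ by Lemma \ref{mgf}. If $v\le K_j$, this gives \eqref{L1} at once, since $T\le K_j^2$. If $v>K_j$, the sum in \eqref{decay} is at least $v-O(\log K_j)\ge v/2$ for $|x|\le2T$, and \eqref{L1} follows again.

For $|x|,|x'|\le T$ put $z=\kappa/2+ix$, $z'=\kappa/2-ix'$ and
\[
\varphi_j=\E e^{(z+z')Y_j},\qquad\widetilde\varphi_j=\E\bigl[e_{n_j}(zY_j)e_{n_j}(z'Y_j)\bigr].
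\]
By independence,
\begin{equation}\label{square}
\E|A_j(u)|^2=\frac1T\iint\chi(x/T)\chi(x'/T)e^{-i(x-x')u}\,\widetilde\varphi_1\cdots\widetilde\varphi_j\,dx\,dx' .
\end{equation}
Taylor's formula gives $|e^w-e_n(w)|\le(e|w|/n)^n\max(1,e^{\Re w})$. For $j\ge2$, H\"older's inequality and \eqref{subg} then show that
\[
\bigl(\E|e^{zY_j}-e_{n_j}(zY_j)|^4\bigr)^{1/4}\ll\bigl(CTW^{-\alpha}n_j^{-1/2}\bigr)^{n_j}\le e^{-n_j}.
\]
Hence, for $j\ge2$,
\begin{equation}\label{four}
\E|e_{n_j}(zY_j)|^4\ll1,\qquad\widetilde\varphi_j\ll1,\qquad\widetilde\varphi_j=\varphi_j+O(e^{-n_j}).
\end{equation}
For $j=1$, \eqref{first} and \eqref{taylor} give $\widetilde\varphi_1=\varphi_1+O(K_1^Ce^{-n_1})$. Now write
\[
\widetilde\varphi_1\cdots\widetilde\varphi_j-\varphi_1\cdots\varphi_j
=\sum_{h\le j}\varphi_1\cdots\varphi_{h-1}\,(\widetilde\varphi_h-\varphi_h)\,\widetilde\varphi_{h+1}\cdots\widetilde\varphi_j .
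\]
The product $\widetilde\varphi_{h+1}\cdots\widetilde\varphi_j$ is $O(C^{J-h})=O(K_h^C)$. So \eqref{L1} yields
\begin{equation}\label{tele}
\frac1T\iint_{[-T,T]^2}|\widetilde\varphi_1\cdots\widetilde\varphi_j-\varphi_1\cdots\varphi_j|\,dx\,dx'
\ll\mathcal Z\sum_{h\le j}K_h^Ce^{-n_h}\ll\frac{\mathcal Z}T .
\end{equation}

To prove \eqref{mod1}, we use \eqref{tele} in \eqref{square}, and then insert the factor
\[
\E e^{(z+z')(X^*-S_J)}=\prod_{p>y_J,\ p\ne q}\bigl(1+O(T^2p^{-2\sigma})\bigr)=1+O\bigl(T^2\exp(-W^\eta)\bigr).
\]
By \eqref{L1} this costs $O(\mathcal Z/T)$. The resulting integral is the main term of \eqref{mod1}.

To prove \eqref{mod2}, expand the left side as in \eqref{square}. By \eqref{four} and H\"older's inequality, the $j$-th block contributes a factor $O((\E\beta^2)^{1/2})$. The later blocks, if present, contribute $O(K_j^C)$. Finally $T^{-1}\iint|\widetilde\varphi_1\cdots\widetilde\varphi_{j-1}|\ll K_j^C\mathcal Z$ by \eqref{L1} and \eqref{tele}.
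\end{proof}

\section{The approximation of $\Lq$ under GRH.}

In this section we suppose GRH, and the implied constants in Lemma \ref{selberg} depend only on $k$ and $c$. That lemma is a form of Selberg's approximation (compare \cite[\S\S14.20--14.21]{Ti}).

\begin{lem}\label{selberg}
Let $1/2<\sigma\le1$, $4\le y\le N$ and $K=\log N/\log y$. There are real numbers $\varrho_1(p),\varrho_2(p)\ll\log p/\log y$, depending only on $p$, $y$ and $\sigma$, with the following property. For $f\in\mathcal F_N$ and $r\in\mathcal R$ put
\[
\Theta=K+\sum_{\iota=1,2}\Bigl|\sum_{p\le y,\ p\ne q}\frac{\varrho_\iota(p)U_r(\theta_f(p))}{\sqrt p}\Bigr| .
\]
Then
\[
\log\Lq(\Sym_f^r,\sigma)=\sum_{p\le y,\ p\ne q}\ \sum_{l\ge1}\frac{U_r(l\theta_f(p))}{lp^{l\sigma}}-H^*+O(y^{-\alpha/2}\Theta),
\]
where $0\le H^*\ll\Theta\log^+(4K/W)$.
\end{lem}

\begin{proof}
Write $-L'/L(s)=\sum\Lambda_L(n)n^{-s}$ for $L(s)=L(\Sym_f^r,s)$. Put $x=\sqrt y$. Let $w(n)=\min(1,\log(y/n)/\log x)$ for $n\le y$, and $w(n)=0$ for $n>y$. Integrating $-L'/L(s+z)$ against $(x^{2z}-x^z)z^{-2}$ and moving the contour to the left, we get
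\[
\sum_n\frac{\Lambda_L(n)w(n)}{n^s}=-\frac{L'}L(s)-\frac1{\log x}\sum_\rho\frac{x^{2(\rho-s)}-x^{\rho-s}}{(\rho-s)^2}.
\]
Here $\rho$ runs over all zeros of $L$, including the trivial ones. Hence, for $t>0$,
\begin{equation}\label{expl}
\Bigl|\frac{L'}L\Bigl(\frac12+t\Bigr)+\sum_n\frac{\Lambda_L(n)w(n)}{n^{1/2+t}}\Bigr|\le\frac{2x^{-t}}{\log x}\Bigl(\frac{H(t)}t+O(1)\Bigr).
\end{equation}

Take $t=t_1:=4/\log y$. The coefficient of $H(t_1)$ on the right is $e^{-2}<1$. The terms in which $n$ is not a prime of $\mathbb P(q)$ contribute $O(\log y)$. So \eqref{had} gives
\begin{equation}\label{Hbound}
t_1H(t_1)\ll\Theta,\qquad\text{with }\varrho_1(p)=w(p)p^{-t_1}\frac{\log p}{\log y}.
\end{equation}

Put $t_2=\max(\alpha,t_1)$. Since $H(t)/t$ is decreasing, integration of \eqref{expl} over $t\ge t_2$ yields
\[
\log L\Bigl(\frac12+t_2\Bigr)=\sum_n\frac{\Lambda_L(n)w(n)}{n^{1/2+t_2}\log n}+O(y^{-\alpha/2}\Theta).
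\]
If $t_2>\alpha$, then $y^{\alpha/2}\le e^2$. So \eqref{had} gives, in either case,
\[
\log L(\sigma)=\log L\Bigl(\frac12+t_2\Bigr)-H^*+O(y^{-\alpha/2}K),\qquad H^*=\int_\alpha^{t_2}H(t)\,dt .
\]
As $tH(t)$ is increasing, $0\le H^*\le t_1H(t_1)\log^+(t_1/\alpha)$. Here $t_1/\alpha=4K/W$, so \eqref{Hbound} gives the bound for $H^*$.

It remains to remove the weights. For all $n\ge2$ we have
\[
n^{-\alpha}-w(n)n^{-t_2}\ll y^{-\alpha/2}\min\Bigl(1,\frac{\log n}{\log y}\Bigr).
\]
Indeed, if $t_2=\alpha$ the left side vanishes for $n\le\sqrt y$. If $t_2>\alpha$ we use $y^{\alpha/2}\le e^2$ and $t_2-\alpha\le4/\log y$. We now replace $w(n)n^{-t_2}$ by $n^{-\alpha}$ for all powers $n$ of the primes $p\le y$ and of $q$. The primes $n\in\mathbb P(q)$ produce an error $O(y^{-\alpha/2}\Theta)$, with $\varrho_2(p)=y^{\alpha/2}(p^{-\alpha}-w(p)p^{-t_2})$. The other $n$ produce an error $O(y^{-\alpha/2})$. The powers of $q$ now give the logarithm of the Euler factor at $q$, and the lemma follows.
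\end{proof}

We return to the notation of Section 4. Let $\varrho_\iota^{(h)}$ be the coefficients in Lemma \ref{selberg} for $y=y_h$. For $1\le j\le J$, let $\mathcal Q_j$ consist of $W^\alpha Y_j$ and the polynomials
\[
2^{h-j}\sum_{p\in\mathcal P_j}\frac{\varrho^{(h)}_\iota(p)U_r(\theta_p)}{\sqrt p}\qquad(j\le h\le J,\ r\in\mathcal R,\ \iota=1,2).
\]
Here $2^{h-j}\varrho_\iota^{(h)}(p)\ll1$. So $\mathcal Q_j$ has $O(K_j)$ elements, each has norm at most $y_j^{6d}$, and for $j\ge2$ each satisfies \eqref{subg}.

Call the $j$-th block \emph{good} for $f$ if $|Q|\le K_j^{1/2+\eta}$ for all $Q\in\mathcal Q_j$. Let $\mathcal G_j$ be the set of $f\in\mathcal F_N$ for which the first $j$ blocks are good. By \eqref{first} and $\sum_{p\le y_1}p^{-1/2}\ll(\log N)^{1/2}$, we have $\mathcal G_1=\mathcal F_N$.

For $j\ge2$ put $m_j=\lfloor K_j/(400d)\rfloor$ and
\[
\beta_j=\sum_{Q\in\mathcal Q_j}\bigl(Q/K_j^{1/2+\eta}\bigr)^{2m_j}.
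\]
Then $\beta_j\ge0$, and $\beta_j\ge1$ if the $j$-th block is not good. By \eqref{subg},
\begin{equation}\label{beta}
\|\beta_j\|\le N^{3/100},\qquad(\E\beta_j^2)^{1/2}\ll K_j\Bigl(\frac{Cm_j}{K_j^{1+2\eta}}\Bigr)^{m_j}\le\exp(-\eta_1K_j\log K_j),
\end{equation}
where $\eta_1=\eta/(800d)$.

\begin{lem}\label{approx}
There is a constant $C_0=C_0(k,c)\ge1$ such that, for $f\in\mathcal G_j$,
\[
|D_f(\sigma)-S_j|\le C_0K_j\log(2+K_j/W).
\]
If all $c_r\ge0$, then also $D_f(\sigma)-S_j\le C_0K_j$. For $f\in\mathcal G_J$ we have $D_f(\sigma)=S_J+O(1/T)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{selberg} with $y=y_j$. On $\mathcal G_j$ we have
\[
\Theta\ll K_j+\sum_{h\le j}2^{h-j}K_h^{1/2+\eta}\ll K_j,
\]
since $K_h=2^{j-h}K_j$ and $\eta<1/6$. Together with \eqref{omit} and $H^*\ge0$, this gives the first two assertions. For $j=J$ we have $4K_J<W$, so $H^*=0$. Moreover $y_J^{-\alpha/2}K_J\le K_J\exp(-W^\eta/4)\ll1/T$.
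\end{proof}

\section{Proof of Lemma \ref{key}.}

By \eqref{transfer}, \eqref{normA} and \eqref{beta}, the averages $\E_N$ and $\E$ of the polynomials $|A_h(u)|^2$, $\beta_j$ and $|A_h(u)|^2\beta_j$ differ by $O(N^{-1/4})$. By \eqref{par} we have $N^{-1/4}\ll\min(1,\mathcal Z)\exp(-\eta_1K_j\log K_j)$. So Lemma \ref{model} and \eqref{beta} give, for all real $u$ and $2\le j\le J$,
\begin{align}
\E_N|A_J(u)|^2&=\E\bigl[e^{\kappa X^*}F_T(X^*-u)\bigr]+O(\mathcal Z/T),\label{fam1}\\
\E_N\bigl[|A_h(u)|^2\beta_j\bigr]&\ll\mathcal ZK_j^C\exp(-\eta_1K_j\log K_j)\qquad(h=j-1,\ J),\label{fam2}\\
\E_N\beta_j&\ll\exp(-\eta_1K_j\log K_j).\label{fam3}
\end{align}

Next let $f\in\mathcal G_j$. By \eqref{taylor},
\[
\prod_{h\le j}e_{n_h}(zY_h)=e^{zS_j}(1+\omega(z)),
\]
where $\omega$ is entire and $\omega(z)\ll e^{-n_j}$ for $|z|\le3T$. Cauchy's estimate gives $\omega'(z)\ll e^{-n_j}/T$ for $|z|\le2T$. We insert this in the definition of $A_j(u)$ and integrate the term with $\omega$ by parts once. After squaring, we find that
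\begin{equation}\label{point}
|A_j(u)|^2=e^{\kappa S_j}\Bigl(F_T(S_j-u)+O\Bigl(\frac{Te^{-n_j}}{(1+T|S_j-u|)^2}\Bigr)\Bigr)\qquad\text{on }\mathcal G_j .
\end{equation}
In particular,
\begin{equation}\label{lower}
|A_j(u)|^2\gg Te^{\kappa S_j}\qquad\text{if }f\in\mathcal G_j\text{ and }|S_j-u|\le1/T .
\end{equation}

\medskip
\noindent\emph{The forms in $\mathcal G_J$.} Define two measures on $\mathbb R$ by
\[
\nu(E)=\E_N\bigl[e^{\kappa S_J}\one_{S_J\in E}\one_{\mathcal G_J}\bigr],\qquad\nu^*(E)=\E\bigl[e^{\kappa X^*}\one_{X^*\in E}\bigr].
\]
By Proposition \ref{dens} and \eqref{omit}, $\nu^*$ gives mass $O(\mathcal Z/T)$ to every interval of length $2/T$. Outside $\mathcal G_J$ we have $\sum_j\beta_j\ge1$. So \eqref{fam1} and \eqref{fam2} give, for all real $u'$,
\[
\E_N\bigl[|A_J(u')|^2\one_{\mathcal G_J}\bigr]=\int F_T(w-u')\,d\nu^*(w)+O(\mathcal Z/T)\ll\mathcal Z .
\]
By \eqref{lower}, $\nu$ also gives mass $O(\mathcal Z/T)$ to every interval of length $2/T$. The error term in \eqref{point} therefore contributes $O(e^{-n_J}\mathcal Z)$, and
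\begin{equation}\label{smooth}
\int F_T(w-u')\,d\nu(w)=\int F_T(w-u')\,d\nu^*(w)+O(\mathcal Z/T).
\end{equation}

Let $u$ and $I$ be as in Lemma \ref{key}, and put $\psi(w)=e^{-\kappa(w-u)}\one_I(w)$. The difference $\psi(w-t/T)-\psi(w)$ is $O(1)$ within distance $|t|/T$ of an endpoint of $I$. It is $O(|t|/T)$ on the rest of $I$, and zero elsewhere. So its $L^1$-norm with respect to $\nu$ or $\nu^*$ is $O((1+|t|)\mathcal Z/T)$. Integrating against $F(t)\,dt$, we see that replacing $\psi$ by $\psi*F_T$ changes $\int\psi\,d\nu$ and $\int\psi\,d\nu^*$ by $O(\mathcal Z/T)$. We multiply \eqref{smooth} by $\psi(u')$ and integrate, and obtain
\[
e^{\kappa u}\,\Pb_N(S_J\in I,\ f\in\mathcal G_J)=e^{\kappa u}\,\Pb(X^*\in I)+O(\mathcal Z/T).
\]
By Lemma \ref{approx} and \eqref{omit}, replacing $S_J$ by $D_f(\sigma)$ and $X^*$ by $X_\sigma$ affects only values within $O(1/T)$ of an endpoint of $I$. Hence
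\begin{equation}\label{good}
\Pb_N(D_f(\sigma)\in I,\ f\in\mathcal G_J)=\Pb(X_\sigma\in I)+O(\mathcal Ze^{-\kappa u}/T).
\end{equation}

\medskip
\noindent\emph{The remaining forms.} These are the disjoint union of the sets $\mathcal B_j=\mathcal G_{j-1}\setminus\mathcal G_j$, $2\le j\le J$. We shall show that
\begin{equation}\label{bad}
\Pb_N(D_f(\sigma)\in I,\ f\in\mathcal B_j)\ll\mathcal Ze^{-\kappa u}K_j^{-2}.
\end{equation}
Since $\sum_jK_j^{-2}\ll1/T$ and $T\ge W^{\sigma-\varepsilon}$, Lemma \ref{key} follows from \eqref{good} and \eqref{bad}.

Under (K3) we have $K_j\ge W^{1/2}\ge v$. Thus $\mathcal Ze^{-\kappa u}=v^{-1/2}e^{-b\kappa^2v/2}\ge e^{-CK_j}$, and \eqref{bad} follows from \eqref{fam3}.

Now suppose (K1) or (K2), with $\delta=\eta_1/(16C_0)$. Note that $\delta$ is independent of $A$. We claim that
\begin{equation}\label{loss}
\kappa\,(D_f(\sigma)-S_{j-1})\le\tfrac12\eta_1K_j\log K_j\qquad(f\in\mathcal G_{j-1}).
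\end{equation}
Under (K2), Lemma \ref{approx} bounds the left side by $2AC_0K_j$, which suffices. Under (K1), put $K=K_{j-1}=2K_j$. Since $\log W=\log\log N-v$ and $K\le\log N$, we have
\[
\log^+\frac KW\le\frac v{\log\log N}\log K .
\]
So Lemma \ref{approx} bounds the left side by $2C_0K_j\bigl(A\log3+2\delta\log(2K_j)\bigr)$. This proves \eqref{loss} for large $W_0$.

If $f\in\mathcal B_j$ and $D_f(\sigma)\in I$, then $S_{j-1}=u+O(K_j^2)$ by Lemma \ref{approx}. So $S_{j-1}$ lies within $1/T$ of one of $O(TK_j^2)$ points $u'$, which are independent of $f$. Moreover $\beta_j\ge1$. By \eqref{loss}, \eqref{lower} and \eqref{fam2},
\begin{align*}
e^{\kappa u}\,\Pb_N(D_f(\sigma)\in I,\ f\in\mathcal B_j)
&\ll\exp(\tfrac12\eta_1K_j\log K_j)\,\frac1T\sum_{u'}\E_N\bigl[|A_{j-1}(u')|^2\beta_j\bigr]\\
&\ll\mathcal ZK_j^C\exp(-\tfrac12\eta_1K_j\log K_j).
\end{align*}
This gives \eqref{bad} and completes the proof.\qed

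\section{Completion of the proofs of Theorems \ref{main} and \ref{sharp}.}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta$ from Lemma \ref{key}. Part (ii) is that lemma with $u=u_0$.

Let $\kappa$ be admissible with $|\kappa|\le A$, and put $h=\delta/\sqrt v\le1$. Since $hv\le\delta\log\log N$, each of $\kappa+h$ and $\kappa-h$ satisfies (K1) or (K2). For $n\in\mathbb Z$ we have
\[
Z(\kappa\pm h)e^{-(\kappa\pm h)n}\ll Z(\kappa)e^{-\kappa n}\exp\bigl(\mp h(n-(a+b\kappa)v)\bigr).
\]
We apply Lemma \ref{key}, with $A+1$ in place of $A$, and choose the better sign. For every interval $I\subset[n,n+1]$ this gives
\[
\Pb_N(D_f(\sigma)\in I)-\Pb(X_\sigma\in I)\ll W^{-\sigma+\varepsilon}Z(\kappa)e^{-\kappa n}\cdot
\frac1{\sqrt v}\exp\Bigl(-\frac{\delta|n-(a+b\kappa)v|}{\sqrt v}\Bigr).
\]
The last factor has bounded sum over $n$. Taking $\kappa=0$ and summing over $n$ proves (i). For (iii), we integrate $e^{zu}$ by parts on each $[n,n+1)$ against the difference of the two laws, and sum over $n$. The total is $O(W^{-\sigma+\varepsilon}Z(\kappa))$, and $Z(\kappa)\asymp\E e^{\kappa X_\sigma}$ by Proposition \ref{dens}.
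\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that the formula holds for both $w$ and $w'$, with $w<w'$, and let $\sigma,\sigma'$ be the corresponding points. Since $H(t)\ge0$ and $c_r\ge0$, \eqref{had} gives
\[
D_f(\sigma)\le D_f(\sigma')+C_3(w'-w),
\]
where $C_3$ depends only on $k$ and $c$. Hence, for every $\kappa>0$,
\[
\E_Ne^{\kappa D_f(\sigma)}\le e^{C_3\kappa(w'-w)}\,\E_Ne^{\kappa D_f(\sigma')}.
\]
On the other hand, \eqref{local} shows that
\[
\log\E e^{\kappa X_\sigma}=(a\kappa+b\kappa^2/2)\sum_{p\ne q}p^{-2\sigma}+\sum_{p\ne q}R_p(\sigma),
\]
where $R_p$ is continuous on $[1/2,1]$ and $R_p(\sigma)\ll_\kappa p^{-3/2}$. The sum $\sum_pp^{-2\sigma}$ equals $v+\mathrm{const}+o(1)$ as $\sigma\to1/2$. Therefore, uniformly in $q$,
\[
\E e^{\kappa X_\sigma}/\E e^{\kappa X_{\sigma'}}\to(w'/w)^{a\kappa+b\kappa^2/2}.
\]
We conclude that $(a+b\kappa/2)\log(w'/w)\le C_3(w'-w)$ for every $\kappa>0$. This is false for large $\kappa$.
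\end{proof}

\begin{rem}\label{rank}
Take $D_f(\sigma)=\log\Lq(\Sym^r_f,\sigma)$ and $\alpha=(\log N)^{-1/2}$. Let $o_f$ be the order of vanishing of $L(\Sym^r_f,s)$ at $s=1/2$, so that $H(t)\ge o_f/t$. The proof of Lemma \ref{selberg} with $y=\log N$ gives
\[
D_f(\sigma)\le-(\tfrac12+o(1))\,o_f\log\log N+O(\log N/\log\log N).
\]
Each form has probability at least $N^{-1-o(1)}$. So Theorem \ref{main}(iii) for every negative $z$ at this point would imply $o_f=o(\log N/\log\log N)$ for every $f$. As far as we know, GRH is only known to give $O(\log N/\log\log N)$.
\end{rem}

\section{Proof of Theorem \ref{equiv}.}

We do not assume GRH in this section. We use the following compactness theorem \cite[Theorem 4.1.9]{Ho}. Let $h_n$ be subharmonic functions on $\Omega$ which are locally uniformly bounded above. Then either $h_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $h$. Along such a subsequence, $\limsup h_n=h$ almost everywhere, and $\limsup\sup_Eh_n\le\sup_Eh$ for compact $E$.

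For $r\in\mathcal R$ put $h_f(s)=\log|L(\Sym_f^r,s)|/\log N$. These functions are subharmonic and locally uniformly bounded above. They tend to $0$ locally uniformly in $\Re s>1$. The Laplacian of $h_f$ is $2\pi/\log N$ times the counting measure of the zeros.

\medskip
(c)$\Rightarrow$(a). This holds because each $L$-function has $O(\log N)$ zeros in $E$.

\medskip
(d)$\Rightarrow$(b). The laws of $X^{(r)}_s$ are tight as $q$ varies, and the Euler factor at $q$ is bounded above and below. So $\Pb_N(h_f(s)>\epsilon)\to0$ for every $\epsilon>0$. As $h_f(s)\le O(1)$, (b) follows.

\medskip
(b)$\Rightarrow$(a). Every subsequence of $\E_Nh_f$ has a further subsequence converging in $L^1_{\rm loc}(\Omega)$ to a subharmonic function $h$. By (b) we have $h\le0$, and $h=0$ on $\Omega\cap\{\Re s>1\}$. The maximum principle gives $h\equiv0$. So the Laplacians of $\E_Nh_f$ tend to $0$ as distributions, which is (a).

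\medskip
(a)$\Rightarrow$(c) and (d). Write $1/\Lq(\Sym_f^r,s)=\sum_{(n,q)=1}\mu_r(n)n^{-s}$ for $\Re s>1$, and put
\[
B_{f,r}(s)=\sum_{n\le N^{1/(10d)},\ (n,q)=1}\mu_r(n)n^{-s}.
\]
Up to sign, $\mu_r(p^l)$ is the character of the $l$-th exterior power of $\Sym^r$. So $\mu_r(n)$ is a polynomial with $\|\mu_r(n)\|\le\tau_{r+1}(n)n^{r/2}$, where $\tau_{r+1}$ is the $(r+1)$-fold divisor function. Therefore the squared modulus of $B_{f,r}(s)$, or of any subsum, has norm $O(N^{3/10})$. By \eqref{transfer}, its averages $\E_N$ and $\E$ differ by $o(1)$. Since $\E\mu_r(p)=0$,
\begin{equation}\label{abs}
\sum_{n,n'}\frac{|\E\mu_r(n)\mu_r(n')|}{(nn')^\sigma}=\prod_p\bigl(1+O(p^{-2\sigma})\bigr)<\infty\qquad(\sigma>1/2).
\end{equation}
Thus $\E_N|B_{f,r}(s)|^2$ is locally bounded in $\Re s>1/2$. By the mean value inequality, $\E_N\sup_E|B_{f,r}|^2\ll_E1$ for compact $E\subset\Omega$.

By (a), Markov's inequality and a diagonal argument, there are subsets $\mathcal F_N'\subset\mathcal F_N$ with $\Pb_N(\mathcal F_N')\to1$ and the following property. For each compact $E\subset\Omega$ and each $r\in\mathcal R$, uniformly for $f\in\mathcal F_N'$, the function $L(\Sym_f^r,s)$ has $o(\log N)$ zeros in $E$, and $\sup_E|B_{f,r}|\le\log N$ for large $N$.

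Choose any $f=f_N\in\mathcal F_N'$. Every subsequential limit of $h_f$ is harmonic on $\Omega$ and vanishes on an open set, hence identically. So $\limsup\sup_Eh_f\le0$ for every compact $E\subset\Omega$. The same is then true of the subharmonic functions
\[
\widetilde h_N(s)=\frac{\log|\Lq(\Sym_f^r,s)B_{f,r}(s)-1|}{\log N}.
\]
On a small disc in $\Omega\cap\{\Re s>1\}$, absolute convergence shows that $\widetilde h_N$ is at most a negative constant for large $N$. So any subharmonic limit of a subsequence of $\widetilde h_N$ is non-positive and not identically zero. By the maximum principle it is negative everywhere, and by upper semicontinuity its supremum on $E$ is negative. Hence $\limsup\sup_E\widetilde h_N<0$. As $f_N$ was arbitrary, we obtain
\begin{equation}\label{moll}
\Lq(\Sym_f^r,s)B_{f,r}(s)\to1\qquad\text{uniformly for }s\in E,\ f\in\mathcal F_N'.
\end{equation}
This proves (c).

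For (d), fix $s\in\Omega$. Passing to subsequences, we may suppose that $q$ is fixed or that $q\to\infty$. For fixed $y$ and large $N$, the difference
\[
B_{f,r}(s)-\prod_{p\le y,\ p\ne q}\prod_{h=0}^r\bigl(1-e^{i(r-2h)\theta_f(p)}p^{-s}\bigr)
\]
is the subsum of $B_{f,r}(s)$ over those $n$ which have a prime factor exceeding $y$. By \eqref{abs}, the limit superior of its mean square as $N\to\infty$ tends to $0$ as $y\to\infty$. By Lemma \ref{pet} and the Weierstrass approximation theorem, $(\theta_f(p))_{p\le y,\,p\ne q}$ converges in law to the corresponding vector of $\theta_p$. As $y\to\infty$, the random finite products converge almost surely to non-zero limits. Hence $(B_{f,r}(s))_{r\in\mathcal R}$ converges in law to the vector of these limits, where no prime is omitted if $q\to\infty$. Taking logarithms of absolute values and using \eqref{moll}, we obtain (d).\qed

\end{document}
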